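\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{question}{Question}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\solve}{\mathtt{solve}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Rotation Synchronization on Planar and Minor-Free Graphs\\
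Admits a Quasi-Polynomial-Time Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic approximation scheme for rotation synchronization, also known as rotation averaging. The input is a graph $G$ of size $n$ whose every edge $e=uv$ carries a weight $w_e>0$ and a rotation $M_e\in\SO(d)$, and the task is to assign rotations $x(v)$ to the vertices so as to minimize $\sum_e w_e\|x(u)-M_e\,x(v)\|_F^2$. For every fixed $d$, the algorithm has the following guarantees:
\begin{itemize}
 \item The cost of the output is at most $1+\eps$ times the minimum. Nothing is assumed about the noise, the weights, the degrees, or the spectral gap.
 \item If $G$ excludes $K_t$ as a minor, then the number of operations is $2^{\mathrm{poly}(t,1/\eps,\log n)}$.
\end{itemize}
The problem is NP-hard already for $d=2$ on planar graphs, and to our knowledge not even a constant-factor approximation was known in this case. The scheme extends to every compact connected matrix group, and to geodesic and unsquared losses. It applies to the frustration of planar XY spin glasses and gauge glasses, and to smoothest cross fields on surface meshes. The main tool is a distribution over balanced separators of a minor-free graph, along which every function can be replaced by an interpolant of polylogarithmically many of its values, at an arbitrarily small expected fraction of its Dirichlet energy.
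\end{abstract}

\section{Introduction}

Many estimation tasks ask for the orientations of a set of objects, given noisy measurements of the relative orientations of some pairs. The usual formulation is a least-squares problem. Fix a group $\Gamma$ of orthogonal $d\times d$ matrices, for instance the rotation group $\SO(d)$. We are given a graph $G=(V,E)$ in which every edge $e=uv$ has a weight $w_e>0$ and a measurement $M_e\in\Gamma$, and we look for an assignment $x\colon V\to\Gamma$ that minimizes
\begin{equation}\label{eq:ls}
 \cost(x)\coloneqq\sum_{e=uv\in E} w_e\,\|x(u)-M_e\,x(v)\|_F^2 .
\end{equation}
This is the \emph{synchronization} problem~\cite{Singer11}, and the minimum cost is often called the \emph{frustration}. For $\SO(3)$ it is the rotation averaging problem of computer vision~\cite{HTDL13}. For $\SO(2)$ it is the ground state problem of the XY spin glass~\cite{WG06}, and its geodesic variant is used for orientation estimation in robotics~\cite{CC14} and for the design of direction fields in geometry processing~\cite{BZK09}.

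The objective is not convex, and the known guarantees for minimizing it are conditional. The semidefinite relaxation is exact when the noise is small enough~\cite{BBS17,EOKC18,RCBL19}. Spectral methods have error bounds that deteriorate as the spectral gap of $G$ closes~\cite{BSS13,DRL22}. Such results are strongest on well-connected graphs. However, lattices, surface meshes and maps of streets or corridors are very far from being expanders, and they are often planar or nearly so.

One may hope that planarity itself helps. For the two-element group $\{\pm1\}$ it does: the problem is then the Ising spin glass, which is solved exactly on planar graphs through matchings~\cite{BMRU80}. For $\SO(2)$, the planar problem is NP-hard (see Section~\ref{sec:apps}), and ground states are in practice computed by heuristics~\cite{WG06}. This leaves approximation.

\begin{question}\label{q:main}
Can the frustration of a planar instance of rotation synchronization be efficiently approximated within a constant factor, or even within $1+\eps$, for arbitrary measurements and weights?
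\end{question}

As far as we know, no positive answer to Question~\ref{q:main} was available, even for $\SO(2)$ and in quasi-polynomial time. The layering technique of Baker~\cite{Baker94}, which Bansal, Bravyi, and Terhal~\cite{BBT09} applied to planar spin systems, gives an \emph{additive} error of $\eps\sum_e w_e$. Approximation algorithms for the complementary maximization problem~\cite{BKS16} also err by a fraction of the total weight. But when the measurements are informative, the frustration is a tiny part of the total weight. For example, on an $m\times m$ grid with unit weights and a single inconsistent face, the optimum is $\Oh(\log m)$ and the total weight is $\Theta(m^2)$. Ignoring the edges of just one row may then cost far more than the optimum.

We answer Question~\ref{q:main} with a quasi-polynomial-time approximation scheme (QPTAS).

\begin{theorem}\label{thm:main}
For every closed connected group $\Gamma\subseteq\SO(d)$ there is a deterministic algorithm that, given $\eps\in(0,1]$, an integer $t$, and an instance of synchronization over $\Gamma$ on a $K_t$-minor-free graph with at most $n$ vertices and edges, finds an assignment of cost at most $1+\eps$ times the minimum in time
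\[2^{\Oh_\Gamma\left(t^2\eps^{-2}\log^{11}(n/\eps)\right)}.\]
\end{theorem}

Time is counted in operations on real numbers, as specified in Section~\ref{sec:prelims}. The bound does not depend on the weights. It stays quasi-polynomial when $t$ is polylogarithmic in $n$, so it also covers graphs with polylogarithmic genus or crossing number. We made no effort to optimize the exponents.

\paragraph*{Applications.}
We prove Theorem~\ref{thm:main} for a wider class of objectives, in which an edge may pay the $p$-th power, $1\leq p\leq2$, of any Lipschitz loss comparable to the Frobenius distance. This includes the common variants of rotation averaging~\cite{HTDL13}, among them the least unsquared deviations objective of Wang and Singer~\cite{WS13}.

\begin{corollary}\label{cor:rot}
For all fixed $d$ and $p\in[1,2]$, rotation averaging over $\SO(d)$ with the $p$-th power of the Frobenius or the geodesic distance has a QPTAS on minor-free graphs. This holds also when the rotations of some vertices are prescribed.
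\end{corollary}

In the \emph{gauge glass} in an external field, every vertex receives an angle $\theta_v$, and the energy is
\[\sum_{e=uv}J_e\bigl(1-\cos(\theta_u-\theta_v-A_e)\bigr)+\sum_v J_v\bigl(1-\cos(\theta_v-A_v)\bigr),\]
where the couplings $J_e,J_v\geq0$ and the phases $A_e,A_v$ are given. The XY spin glass is the case $A_e\in\{0,\pi\}$. With this normalization a satisfied bond contributes zero, so a multiplicative guarantee is meaningful however weak the disorder is.

\begin{corollary}\label{cor:xy}
Minimizing the energy of the gauge glass in an arbitrary external field has a QPTAS on minor-free graphs.
\end{corollary}

Finally, for an integer $q\geq1$ consider the mixed-integer program
\begin{equation}\label{eq:mip}
\min_{\theta\in\R^V,\ j\in\mathbb{Z}^E}\ \sum_{e=uv}w_e\Bigl(\theta_u-\theta_v-A_e-\frac{2\pi j_e}{q}\Bigr)^2 .
\end{equation}
For $q=1$ it is the orientation estimation problem of Carlone and Censi~\cite{CC14}. For $q=4$, on the dual graph of a triangle mesh, it defines the smoothest cross field. Bommes, Zimmer, and Kobbelt~\cite{BZK09} treat the latter by greedy rounding.

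\begin{corollary}\label{cor:cross}
Program~\eqref{eq:mip}, with any subset of the angles prescribed, has a QPTAS on minor-free graphs and on graphs of polylogarithmic genus.
\end{corollary}

\paragraph*{Our techniques.}
We would like to guess the solution on a balanced separator $S$ and recurse. The separator may have $\sqrt n$ vertices, so we need a near-optimal solution whose restriction to $S$ has a short description.

Suppose that we hold a solution $x$ of cost $B$, and let $x^\star$ be optimal. The correction $f(v)=x(v)^{-1}x^\star(v)$ has Dirichlet energy $\sum_{uv}w_{uv}\|f(u)-f(v)\|_F^2$ at most $4B$. The measurements no longer appear in this expression. It therefore suffices to show that \emph{every} function can be made simple on $S$ at the price of a small fraction of its energy. The resulting error is a small fraction of $B$, and logarithmically many rounds of improvement turn it into a small fraction of the optimum.

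For objectives that are sums of distances, the corresponding tool is the stochastic balanced cut of Cohen-Addad, Le, Pilipczuk, and Pilipczuk~\cite{CLPP23}. They contract low-diameter clusters, use a square-root bound in the contracted graph to obtain many separators with few \emph{portals} each, and choose one at random so that no edge is likely to be affected. We use the same principle. However, their cuts send each cut edge through a single portal, and for functions this amounts to making $f$ constant on a cluster. A quadratic energy cannot afford that. On the $m\times m$ grid, the function $f(i,j)=i/m$ has energy about $1$, while flattening it on a block of side $a$ creates jumps of total energy about $a^3/m^2$.

So we interpolate smoothly between the values at the portals, and we blend the interpolant into $f$ across a collar around $S$. Suppose first that $f$ is known. It defines edge lengths $\|f(u)-f(v)\|_F$ and a probability measure $\mu$ proportional to the energy. We choose about $h$ portals so that the ball around any vertex $v$, of radius a third of the distance $s(v)$ to the portals, has measure below $1/h$. We then partition the graph into clusters whose diameter near $v$ is a fraction of $s(v)$. Every cluster is light even together with a collar of width about $s(v)/\log n$. Hence, a weighted separator theorem for the contracted graph yields a separator whose whole collar has measure roughly $1/\sqrt h$. The blending stretches each edge by a factor of $\Oh(\log n)$, so a polylogarithmic $h$ is enough.

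In reality $f$ is unknown. Through H\"older's inequality, we bound the energy of the modified function by a \emph{linear} combination of the edge energies of the original one, with coefficients that are valid for all functions at once. Multiplicative weights then give a short list of separators that contains a good one for every function.

One obstacle remains: an average of rotations is not a rotation, and there is no continuous retraction of the space of matrices onto a nontrivial group $\Gamma$. Because $\Gamma$ is connected, there are retractions whose singularities have codimension two. In codimension two the inverse square of the distance diverges only logarithmically, so a random such retraction multiplies the energy by $\Oh(\log n)$. We pay this factor only inside the collar, where it is absorbed by taking $h$ larger.

\paragraph*{More on related work.}
The stochastic balanced cuts of~\cite{CLPP23} were improved by Chang et al.~\cite{CCCLPP25} and then by Le~\cite{Le26}, who obtained embeddings of minor-free metrics into treewidth $\Oh(\eps^{-1}\log n)$. Le's construction is the closest to our Sections~\ref{sec:partition} and~\ref{sec:interp}. It uses the minimax principle, balls of a prescribed measure, and a light neighborhood of the separator whose width is proportional to the distance to a hitting set. It controls expected distances, which are linear in the edge lengths, and it handles excluded minors through the Robertson--Seymour structure theorem. Our separators control energies, and their dependence on $t$ is polynomial.

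The other ingredients also have precedents. Turning an average-case construction into an oblivious distribution follows R\"acke~\cite{Racke08}. Bonnet et al.~\cite{BLPP26} find coarse separators by first contracting a sparse partition. Partitions of unity with a logarithmic Lipschitz constant are familiar from Lipschitz extension~\cite{LN05}. Averaging over singular retractions is a device from the theory of harmonic maps; see Hardt and Lin~\cite{HL87}. We prove all the versions that we need.

\paragraph*{Organization.}
Section~\ref{sec:prelims} states the general problem. Section~\ref{sec:partition} constructs a separator with a light collar, and Section~\ref{sec:interp} derives the distribution over separators. Section~\ref{sec:round} deals with the geometry of the group. The algorithm is given in Section~\ref{sec:scheme} and the corollaries are derived in Section~\ref{sec:apps}.

\section{Preliminaries}\label{sec:prelims}

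Logarithms are binary. The group $\Gamma$ is fixed, and the constants in the $\Oh(\cdot)$ notation may depend on it. Every graph that we consider has at most $n$ vertices and at most $n$ edges. We keep the same $n$ throughout, assume that it exceeds a suitable constant, and write $k\coloneqq\lceil\log n\rceil$. We will use the elementary inequality
\begin{equation}\label{eq:normalize}
 \Bigl\|\frac{a}{\|a\|_1}-\frac{b}{\|b\|_1}\Bigr\|_1\leq\frac{2\|a-b\|_1}{\max(\|a\|_1,\|b\|_1)}\qquad\text{for nonzero vectors }a,b.
\end{equation}

\paragraph*{Graphs.}
Graphs may have parallel edges, but no loops. Each edge has a fixed orientation, used only for notation, and $e=uv$ denotes an edge from $u$ to $v$. For a partition $\Cc$ of the vertices of $H$ into connected sets, $H/\Cc$ is the minor obtained by contracting the parts. A \emph{rooted graph} is a connected graph $G=(V,E)$ with a distinguished vertex $o$. A set $S\subseteq V$ is a \emph{balanced separator} if $o\in S$ and every component of $G-S$ has at most $(|V|-1)/2$ vertices.

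\paragraph*{Energy.}
Fix $p\in[1,2]$, and note that $(a+b)^p\leq2a^p+2b^p$ for $a,b\geq0$. Suppose that the edges have positive weights $w_e$. For a function $f$ from $V$ to a normed space and a set $F\subseteq E$, we write
\[\nabla f(e)\coloneqq f(u)-f(v)\quad\text{for }e=uv,\qquad\qquad \En_F(f)\coloneqq\sum_{e\in F}w_e|\nabla f(e)|^p .\]

\paragraph*{The group.}
Let $\Mat\coloneqq\R^{d\times d}$, and let $|\cdot|$ denote the Frobenius norm on $\Mat$. This norm is invariant under left and right multiplication by elements of $\Gamma$. For $y\in\Mat$, let $\Pi(y)$ be a point of $\Gamma$ nearest to $y$. By the closed subgroup theorem, $\Gamma$ is a compact smooth submanifold of $\Mat$. By the tubular neighborhood theorem, there is then a constant $\tau\in(0,1]$ such that $\Pi$ is uniquely defined and Lipschitz on the set of points at distance at most $6\tau$ from $\Gamma$. Products and inverses of $\Gamma$-valued functions are taken pointwise.

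\paragraph*{Instances.}
Let $\kappa\geq1$. A \emph{$\kappa$-regular instance} is a graph in which every edge $e$ has a weight $w_e>0$, a measurement $M_e\in\Gamma$, and a \emph{loss} $\ell_e\colon\Gamma\to\R_{\geq0}$ such that for all $R,R'\in\Gamma$,
\[\ell_e(M_e)=0,\qquad \ell_e(R)\geq|R-M_e|,\qquad|\ell_e(R)-\ell_e(R')|\leq\kappa|R-R'|.\]
A \emph{solution} is a function $x\colon V\to\Gamma$. Its \emph{residual} on $e=uv$ is $r_e(x)\coloneqq\ell_e(x(u)x(v)^{-1})$, and its cost is $\cost(x)\coloneqq\sum_ew_er_e(x)^p$. The minimum cost is denoted by $\OPT$. Multiplying all values of $x$ on the right by the same element changes no residual, so we can always prescribe the value at one vertex.

We work on a real RAM. Arithmetic, comparisons, square roots, $p$-th powers and roots, evaluations of a loss, and evaluations of $\Pi$ take unit time. For $\SO(d)$, the map $\Pi$ amounts to one singular value decomposition of a $d\times d$ matrix. We do not use the floor function on reals, and we do not analyze bit complexity.

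The objective~\eqref{eq:ls} is the case $p=2$, $\kappa=1$, $\ell_e(R)=|R-M_e|$. Thus, Theorem~\ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:general}
Given $\eps\in(0,1]$, $t$, $\kappa$, and a $\kappa$-regular instance on a $K_t$-minor-free graph, one can deterministically find a solution of cost at most $(1+\eps)\OPT$ in time $2^{\Oh(t^2\kappa^4\eps^{-2}\log^{11}(\kappa n/\eps))}$.
\end{theorem}

The next lemma links costs with energies.

\begin{lemma}\label{lem:gauge}
For all $x,g\colon V\to\Gamma$ and every edge $e$, we have
\[|\nabla g(e)|\leq r_e(x)+r_e(xg)\qquad\text{and}\qquad|r_e(xg)-r_e(x)|\leq\kappa|\nabla g(e)|.\]
\end{lemma}
\begin{proof}
Let $e=uv$, $R=x(u)x(v)^{-1}$ and $R'=x(u)g(u)g(v)^{-1}x(v)^{-1}$. By the invariance of the norm, $|R-R'|=|g(u)-g(v)|$. The first inequality follows from $|R-R'|\leq|R-M_e|+|R'-M_e|$, and the second from the Lipschitz condition.
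\end{proof}

\section{Partitioning tools}\label{sec:partition}

The goal of this section is a balanced separator with a light collar, whose width at each vertex is proportional to the distance from a small set of portals.

\subsection{Clusters and weighted separators}

We need two known tools in a specific form, and we prove both in Appendix~\ref{app:tools}. The first is a deterministic version of clustering by random shifts~\cite{MPX13,MPVX15}. Let $\gamma\coloneqq\frac{1}{4(k+1)}$. For a set $C$ of vertices of a graph with edge lengths, let $N(C)$ be the set of vertices at distance at most $\gamma$ from $C$.

\begin{lemma}\label{lem:cluster}
Given a graph $H$ with positive edge lengths and a measure $\mu$ on $V(H)$ of total mass at most $1$, one can find in polynomial time a partition $\Cc$ of $V(H)$ into connected sets such that each $N(C)$, $C\in\Cc$, lies in a ball of radius $1/4$, and $\sum_{C\in\Cc}\mu(N(C))\leq12$.
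\end{lemma}

The second is the separator theorem of Plotkin, Rao, and Smith~\cite{PRS94}, with prices on the vertices.

\begin{lemma}\label{lem:prs}
Let $Q$ be a $K_t$-minor-free graph whose vertices have nonnegative masses and have prices in $[1/n,\beta]$, the total price being at most $13$. Given $\eta\in(0,1]$, one can find in polynomial time a set $X\subseteq V(Q)$ of price at most $13\eta+\Oh(t^2\beta\eta^{-1}\log n)$ such that every component of $Q-X$ has at most half of the total mass.
\end{lemma}

\subsection{A separator with a light collar}

We describe the collar by a cutoff function $\chi$.

\begin{lemma}\label{lem:collar}
Let $G$ be a rooted $K_t$-minor-free graph with positive edge lengths $\rho_e$, let $\mu$ be a probability measure on $V$, and let $\alpha\in(0,1)$. In polynomial time one can find a balanced separator $S$, a set $Z\subseteq S$ containing $o$, and a function $\chi\colon V\to[0,1]$ with the following properties, where $s(v)\coloneqq\dist_G(v,Z)$.
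\begin{enumerate}[label=(P\arabic*),nosep]
 \item\label{p:size} $|Z|=\Oh(t^2\alpha^{-2}\log n)$.
 \item\label{p:values} $\chi=0$ on $Z$ and $\chi=1$ on $S\setminus Z$.
 \item\label{p:light} The set $\{v\colon\chi(v)>0\}$ has measure at most $\alpha$.
 \item\label{p:lip} For every edge $e=uv$ of $G-Z$, we have $|\chi(u)-\chi(v)|\leq8k\cdot\rho_e/\min(s(u),s(v))$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:collar} in the rest of this section. Let $h\coloneqq ct^2\alpha^{-2}k$ for a large constant $c$. If $h>n$, then $Z=S=V$ and $\chi=0$ will do, so assume that $h\leq n$.

\paragraph{Portals.}
For a vertex $v$, let $\rad(v)\geq0$ be the least radius for which the closed ball around $v$ has measure at least $1/h$, and let $B_v$ be this ball. Scan the vertices in nondecreasing order of $\rad$, and select $v$ if $B_v$ is disjoint from the balls of all vertices selected earlier. At most $h$ vertices are selected. Let $Z$ consist of these vertices and the root. This gives~\ref{p:size}. If $v$ is not selected, then $B_v$ meets $B_z$ for some selected $z$ with $\rad(z)\leq\rad(v)$. Therefore,
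\begin{equation}\label{eq:rad}
 0<s(v)\leq2\,\rad(v)\qquad\text{for all }v\notin Z.
\end{equation}

\paragraph{Rescaling.}
Let $H$ be the graph $G-Z$ in which every edge $e=uv$ gets the new length
\[\tilde\rho_e\coloneqq\frac{\rho_e}{\min(s(u),s(v))}.\]

\begin{claim}\label{cl:balls}
Every ball of radius $1/4$ in $H$ has measure less than $1/h$.
\end{claim}
\begin{proof}
Across an edge $e$ of $H$ the function $s$ changes by at most $\rho_e$, so it grows by a factor of at most $1+\tilde\rho_e\leq\exp(\tilde\rho_e)$. Consider a path in $H$ that starts at $v$ and has $\tilde\rho$-length at most $1/4$. On this path $s\leq\exp(1/4)s(v)$, so its $\rho$-length is at most $\frac14\exp(1/4)s(v)<s(v)/3$. By~\eqref{eq:rad} we have $s(v)/3<\rad(v)$, and the claim follows from the minimality of $\rad(v)$.
\end{proof}

\paragraph{The separator.}
Apply Lemma~\ref{lem:cluster} to $H$ and $\mu$, obtaining a partition $\Cc$. The graph $Q\coloneqq H/\Cc$ is $K_t$-minor-free. Give each $C\in\Cc$ the mass $|C|$ and the price $\mu(N(C))+1/n$. The prices sum to at most $13$, and each is at most $2/h$ by Claim~\ref{cl:balls}. Lemma~\ref{lem:prs} with $\eta=\alpha/26$ returns a set $X\subseteq\Cc$ of price at most
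\[\frac\alpha2+\Oh\Bigl(\frac{t^2\log n}{\alpha h}\Bigr)\leq\alpha,\]
provided that $c$ is large enough. Put $S\coloneqq Z\cup\bigcup X$. Every component of $G-S$ is the union of the clusters of one component of $Q-X$, so it has at most $|V\setminus Z|/2$ vertices. Thus $S$ is a balanced separator.

Finally, let $\chi\coloneqq0$ on $Z$ and $\chi(v)\coloneqq\max(0,\,1-\dist_H(v,S\setminus Z)/\gamma)$ for $v\notin Z$. Property~\ref{p:values} is immediate, and~\ref{p:lip} holds because $1/\gamma\leq8k$. The function $\chi$ vanishes outside $\bigcup_{C\in X}N(C)$, and the measure of this set is at most the price of $X$. This gives~\ref{p:light} and proves Lemma~\ref{lem:collar}.

\section{Interpolation tools}\label{sec:interp}

We now show how to make an arbitrary function simple along a separator. In this section, $G$ is a rooted $K_t$-minor-free graph with at least two vertices and with positive edge weights $w_e$.

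An \emph{interpolator} is a triple $(Z,S,T)$, where $S$ is a balanced separator, $Z\subseteq S$ is a set of \emph{portals} containing $o$, and $T$ is a real $V\times V$ matrix whose rows indexed by $S$ are supported on $Z$. The matrix acts on vector-valued functions by $(Tf)(v)=\sum_uT_{vu}f(u)$. So the restriction of $Tf$ to $S$ is determined by the restriction of $f$ to $Z$.

A vertex $v$ is \emph{moved} if row $v$ of $T$ differs from row $v$ of the identity matrix. Let $F(T)$ be the set of edges with a moved endpoint. A vector $\lambda\in\R_{\geq0}^E$ is a \emph{load vector} of the interpolator if
\begin{enumerate}[label=(L\arabic*),nosep]
 \item\label{l:one} $\lambda_e\geq1$ for every $e\in F(T)$, and
 \item\label{l:energy} $\En_{F(T)}(Tf)\leq\sum_{e\in E}\lambda_ew_e|\nabla f(e)|^p$ for every function $f$ from $V$ to a normed space.
\end{enumerate}

\begin{theorem}\label{thm:interp}
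Given $G$ and $\delta\in(0,1)$, one can compute in polynomial time a probability distribution over $\Oh(n\log n)$ interpolators, each with $\Oh(t^2\delta^{-2}\log^5n)$ portals and with a load vector $\lambda$, such that $\Exp\,\lambda_e\leq\delta$ for every edge $e$.
\end{theorem}

In particular, every function $f$ satisfies $\Exp\,\En_E(f-Tf)\leq4\delta\,\En_E(f)$.

\subsection{A single interpolator}

We first bound the load on average over the edges.

\begin{lemma}\label{lem:single}
Given $G$, $\delta\in(0,1)$, and positive numbers $(y_e)_{e\in E}$ that sum to $1$, one can compute in polynomial time an interpolator with $\Oh(t^2\delta^{-2}\log^5n)$ portals and a load vector $\lambda$ such that $\sum_ey_e\lambda_e\leq\delta/3$.
\end{lemma}

\paragraph{The construction.}
Let $\Lambda\coloneqq131k$. Apply Lemma~\ref{lem:collar} with
\[\rho_e\coloneqq(y_e/w_e)^{1/p},\qquad\mu(v)\coloneqq\frac12\sum_{e\ni v}y_e,\qquad\alpha\coloneqq\frac{\delta}{6\Lambda^2}.\]
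We obtain $Z$, $S$ and $\chi$, and the size of $Z$ is as required. Distances below refer to the lengths $\rho$ in $G$, and $s$ and $\tilde\rho$ are as in Section~\ref{sec:partition}. For $v\notin Z$ and $z\in Z$, define
\[a_z(v)\coloneqq\max\Bigl(1,\,3-\frac{\dist(v,z)}{s(v)}\Bigr),\qquad\omega_z(v)\coloneqq a_z(v)^k-1,\qquad c_z(v)\coloneqq\chi(v)\,\frac{\omega_z(v)}{\|\omega(v)\|_1}.\]
A portal nearest to $v$ has $a_z(v)=2$, so
\begin{equation}\label{eq:omega}
 \|\omega(v)\|_1\geq2^k-1\geq n-1\geq|Z|.
\end{equation}
For $v\in Z$ put $c(v)\coloneqq0$. For every vertex $v$, the vector $c(v)$ is nonnegative, its entries sum to $\chi(v)$, and $c_z(v)\neq0$ implies $\dist(v,z)\leq2s(v)$. We define $T$ by
\[(Tf)(v)\coloneqq(1-\chi(v))f(v)+\sum_{z\in Z}c_z(v)f(z).\]
By~\ref{p:values}, $(Z,S,T)$ is an interpolator. Every moved vertex has $\chi(v)>0$, so~\ref{p:light} yields
\begin{equation}\label{eq:touched}
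 \sum_{e\in F(T)}y_e\leq2\alpha.
\end{equation}

\paragraph{Smoothness.}
The coefficients of $T$ vary slowly, in the following sense.

\begin{claim}\label{cl:smooth}
For every edge $e=uv$, we have $\sum_{z\in Z}|c_z(u)-c_z(v)|\cdot\dist(v,z)\leq130k\rho_e$.
\end{claim}
\begin{proof}
Let $\sigma\coloneqq\min(s(u),s(v))$. Both $s(u)$ and $s(v)$ are at most $\sigma+\rho_e$. Hence every $z$ that contributes to the sum satisfies $\dist(v,z)\leq2\sigma+3\rho_e$. If $\sigma\leq\rho_e$, then the sum is at most $2\cdot5\rho_e$ and we are done. So assume $\sigma>\rho_e$. Then $u,v\notin Z$ and the relevant distances are at most $5\sigma$. As $\tilde\rho_e=\rho_e/\sigma$, it suffices to show that $\|c(u)-c(v)\|_1\leq26k\tilde\rho_e$.

First, $|a_z(u)-a_z(v)|\leq3\tilde\rho_e$ for every $z$. Indeed, suppose by symmetry that $a_z(u)>a_z(v)$. Then $\dist(u,z)<2s(u)$, and
\[a_z(u)-a_z(v)\leq\frac{\dist(u,z)+\rho_e}{s(v)}-\frac{\dist(u,z)}{s(u)}=\frac{\rho_e}{s(v)}+\frac{\dist(u,z)}{s(u)}\cdot\frac{s(u)-s(v)}{s(v)}\leq\frac{3\rho_e}{s(v)}.\]
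For $a\geq1$ the derivative of $a^k$ is at most $ka^k$. Therefore
\[|\omega_z(u)-\omega_z(v)|\leq3k\tilde\rho_e\bigl(\omega_z(u)+\omega_z(v)+1\bigr).\]
Summing over $z$ and using~\eqref{eq:omega}, we get $\|\omega(u)-\omega(v)\|_1\leq9k\tilde\rho_e\max(\|\omega(u)\|_1,\|\omega(v)\|_1)$. By~\eqref{eq:normalize}, the two normalized vectors are at distance at most $18k\tilde\rho_e$. By~\ref{p:lip}, the factor $\chi$ adds at most $8k\tilde\rho_e$.
\end{proof}

\paragraph{The loads.}
Fix a shortest path $P_{vz}$ for all $v\in V$ and $z\in Z$. For edges $e=uv$ and $e'$, let
\[A_{ee'}\coloneqq\mathbf{1}_{e=e'}+\sum_{z\in Z\colon e'\in P_{vz}}|c_z(u)-c_z(v)|.\]
Claim~\ref{cl:smooth} gives $\sum_{e'}A_{ee'}\rho_{e'}\leq\Lambda\rho_e$. Now let $f$ be any function. Since the rows of $T$ sum to $1$,
\[\nabla(Tf)(e)=(1-\chi(u))\,\nabla f(e)+\sum_{z\in Z}\bigl(c_z(u)-c_z(v)\bigr)\bigl(f(z)-f(v)\bigr).\]
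Expanding $f(z)-f(v)$ along $P_{vz}$, we obtain $|\nabla(Tf)(e)|\leq\sum_{e'}A_{ee'}|\nabla f(e')|$. By H\"older's inequality,
\[|\nabla(Tf)(e)|^p\leq\Bigl(\sum_{e'}A_{ee'}\rho_{e'}\Bigr)^{p-1}\sum_{e'}A_{ee'}\rho_{e'}^{1-p}|\nabla f(e')|^p\leq\sum_{e'}A_{ee'}\Bigl(\frac{\Lambda\rho_e}{\rho_{e'}}\Bigr)^{p-1}|\nabla f(e')|^p.\]
Consequently,~\ref{l:energy} holds for
\[\lambda_{e'}\coloneqq\frac1{w_{e'}}\sum_{e\in F(T)}w_eA_{ee'}\Bigl(\frac{\Lambda\rho_e}{\rho_{e'}}\Bigr)^{p-1}.\]
If $e'\in F(T)$, then the term $e=e'$ alone contributes at least $1$, which gives~\ref{l:one}. Finally, using $y_e=w_e\rho_e^p$ and~\eqref{eq:touched},
\[\sum_{e'}y_{e'}\lambda_{e'}=\sum_{e\in F(T)}w_e(\Lambda\rho_e)^{p-1}\sum_{e'}A_{ee'}\rho_{e'}\leq\Lambda^p\sum_{e\in F(T)}y_e\leq2\alpha\Lambda^2=\frac\delta3.\]
This proves Lemma~\ref{lem:single}.

\subsection{A distribution over interpolators}

We pass from the average edge to every edge by multiplicative weights, with the step sizes of Garg and K\"onemann~\cite{GK07}.

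\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Start with $Y_e=1$ and $U_e=0$ for every edge. In round $j$, apply Lemma~\ref{lem:single} to $y=Y/\|Y\|_1$, obtaining an interpolator with a load vector $\lambda^j$. If $\lambda^j=0$, output this interpolator with probability $1$. Otherwise, let $q_j\coloneqq1/\max_e\lambda^j_e$. For every edge $e$, add $q_j\lambda_e^j$ to $U_e$ and multiply $Y_e$ by $1+q_j\lambda^j_e$. Stop as soon as $U\coloneqq\max_eU_e\geq2k$. Each round increases some $U_e$ by $1$, so there are at most $2kn$ rounds.

Let $q\coloneqq\sum_jq_j$, and give the $j$-th interpolator probability $q_j/q$. Round $j$ multiplies $\|Y\|_1$ by at most $1+q_j\delta/3$, so at the end $\|Y\|_1\leq n\exp(q\delta/3)$. On the other hand, $1+a\geq2^a$ for $a\in[0,1]$, so $Y_e\geq2^{U_e}$. As $n\leq2^k\leq2^{U/2}$, we infer that $2^{U/2}\leq\exp(q\delta/3)$. Thus, for every edge $e$,
\[\Exp\,\lambda_e=\frac{U_e}{q}\leq\frac Uq\leq\frac{2\delta}{3\ln2}\leq\delta.\qedhere\]
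\end{proof}

\section{Rounding tools}\label{sec:round}

To use interpolators on $\Gamma$-valued functions we need two kinds of rounding. The interpolated matrices must be brought back to $\Gamma$, and the values at the portals must come from a finite list.

\subsection{Retracting onto the group}

A \emph{retraction} is a map $P\colon\Mat\to\Gamma$, not necessarily continuous, that is the identity on $\Gamma$. The following lemma is the only place where we use that $\Gamma$ is connected.

\begin{lemma}\label{lem:retract}
One can construct a family of $n^{\Oh(1)}$ retractions, each computable in constant time, with the following property. For every edge-weighted graph, every set $F$ of its edges, and every $f\colon V\to\Mat$, some retraction $P$ in the family satisfies $\En_F(P\circ f)\leq\Oh(\log n)\cdot\En_F(f)$.
\end{lemma}

\paragraph{A graph inside the group.}
Fix points $a_1,\ldots,a_J\in\Gamma$, with $J\geq3$ and repetitions allowed, such that every point of $\Gamma$ is within distance $\tau$ of $a_j$ for at least two indices $j$. Here $J$ is a constant. As $\Gamma$ is connected, any two of these points are joined by a polygonal line whose corners are among $a_1,\ldots,a_J$ and whose segments have length at most $6\tau$. Fix such a line for each pair of indices $i<j$, taking a single segment whenever $|a_i-a_j|\leq6\tau$. The line stays within distance $3\tau$ of $\Gamma$, so $\Pi$ maps it to a Lipschitz path in $\Gamma$.

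Let $\Sigma\subseteq\R^J$ be the set of probability vectors with at most two nonzero entries, that is, the union of the edges of the standard simplex. Define $\Phi\colon\Sigma\to\Gamma$ by sending the $j$-th unit vector to $a_j$, and the edge between the $i$-th and the $j$-th unit vector along the path from $a_i$ to $a_j$. The map $\Phi$ is Lipschitz with respect to the $\ell_1$ norm. Indeed, it is Lipschitz on each edge. For two points on distinct edges with a common end, the route through this end is at most twice as long as their distance. Points on disjoint edges are at distance $2$, and $\Gamma$ is bounded.

\paragraph{The retractions.}
We define one retraction for each vector $\theta\in\{\tau/n,2\tau/n,\ldots,\tau\}^J$. For $y\in\Mat$, let $D_j(y)\coloneqq|y-a_j|+\theta_j$, and let $D(y)$ be the third smallest of these $J$ numbers. Put
\[u_j(y)\coloneqq\max(0,\,D(y)-D_j(y)),\qquad\Delta(y)\coloneqq\|u(y)\|_1.\]
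At most two entries of $u(y)$ are nonzero. If $\Delta(y)>0$, let $\nu(y)\coloneqq u(y)/\Delta(y)$. Otherwise, let $\nu(y)$ be the unit vector of an index that minimizes $D_j(y)$. In both cases $\nu(y)\in\Sigma$, and we set $Q(y)\coloneqq\Phi(\nu(y))$.

\begin{claim}\label{cl:near}
If $\dist(y,\Gamma)\leq\tau$, then $|Q(y)-y|\leq6\tau$.
\end{claim}
\begin{proof}
At least two indices have $D_j(y)\leq3\tau$. Hence every index $j$ in the support of $\nu(y)$ satisfies $|y-a_j|\leq3\tau$. So $Q(y)=\Pi(y')$ for a point $y'$ on a segment, possibly degenerate, whose ends lie in $\Gamma$ and within distance $3\tau$ of $y$. We have $|y'-y|\leq3\tau$ and $|\Pi(y')-y'|\leq3\tau$.
\end{proof}

The map $Q$ takes values in $\Gamma$, but it need not fix $\Gamma$. To correct this, let
\[\beta(y)\coloneqq\max\Bigl(0,\,1-\frac{\dist(y,\Gamma)}{\tau}\Bigr),\qquad W(y)\coloneqq Q(y)+\beta(y)\bigl(y-Q(y)\bigr),\qquad P(y)\coloneqq\Pi(W(y)).\]
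For $y\in\Gamma$ we have $W(y)=y$, so $P$ is a retraction. By Claim~\ref{cl:near}, $W(y)$ is always within distance $6\tau$ of $\Gamma$.

\begin{claim}\label{cl:lip}
If $\Delta(y)>0$, then $|P(y)-P(y')|\leq\Oh(1+1/\Delta(y))\cdot|y-y'|$ for every $y'\in\Mat$.
\end{claim}
\begin{proof}
Each $u_j$ is $2$-Lipschitz, and $u(y)-u(y')$ has at most four nonzero entries. So $\|u(y)-u(y')\|_1\leq8|y-y'|$, and
\[\|\nu(y)-\nu(y')\|_1\leq\frac{2\|u(y)-u(y')\|_1}{\Delta(y)}\leq\frac{16|y-y'|}{\Delta(y)}.\]
The first inequality follows from~\eqref{eq:normalize} if $\Delta(y')>0$, and it is trivial otherwise, since its right side then equals $2$. As $\Phi$ is Lipschitz, $|Q(y)-Q(y')|=\Oh(|y-y'|/\Delta(y))$.

Next, $|W(y)-W(y')|\leq|Q(y)-Q(y')|+7|y-y'|$. This is clear if $\beta(y)=\beta(y')=0$. Otherwise, as the inequality is symmetric, we may assume $\beta(y')>0$. We write
\[W(y)-W(y')=(1-\beta(y))\bigl(Q(y)-Q(y')\bigr)+\beta(y)(y-y')+\bigl(\beta(y)-\beta(y')\bigr)\bigl(y'-Q(y')\bigr),\]
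and the last term has norm at most $6|y-y'|$ by Claim~\ref{cl:near}. It remains to recall that $\Pi$ is Lipschitz on the range of $W$.
\end{proof}

\paragraph{Averaging.}
Choose $\theta$ uniformly at random and fix $y\in\Mat$. If $\Delta(y)\leq r$, then there are distinct indices $i,j,j'$ such that both $D_j(y)$ and $D_{j'}(y)$ are within $r$ of $D_i(y)$. The entries of $\theta$ are independent, so
\[\Prob\bigl(\Delta(y)\leq r\bigr)\leq J^3\Bigl(\frac{2r}\tau+\frac1n\Bigr)^2=\Oh(r^2)\qquad\text{for all }r\geq1/n.\]
Let $\mathcal G$ be the event that $\Delta(f(v))>1/n$ for every vertex $v$. It fails with probability $\Oh(1/n)$, which is at most $1/2$. Splitting the range of $\Delta$ into the intervals $(2^{-i-1},2^{-i}]$, we get for every vertex $v$
\[\Exp\Bigl[\bigl(1+1/\Delta(f(v))\bigr)^2\Bigm|\mathcal G\Bigr]\leq2\Bigl(4+\sum_{i=0}^{k-1}(1+2^{i+1})^2\cdot\Oh(4^{-i})\Bigr)=\Oh(\log n).\]
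Since $p\leq2$, Claim~\ref{cl:lip} now gives $\Exp[\En_F(P\circ f)\mid\mathcal G]\leq\Oh(\log n)\cdot\En_F(f)$. One of the $n^J$ choices of $\theta$ attains this bound, which proves Lemma~\ref{lem:retract}.

\subsection{Discretizing the values at the portals}

Rounding every portal to one fixed net would require a precision that depends on the weights. We avoid this by rounding increments along a tree, each at its own scale.

\begin{lemma}\label{lem:patterns}
Let $G$ be a rooted graph with a positive number $b_e$ on every edge, let $o\in Z\subseteq V$, and let $\xi\in(0,1)$. In time $(n/\xi)^{\Oh(|Z|)}$ one can list a set of functions $Z\to\Gamma$, called \emph{patterns}, with the following property. Whenever $f\colon V\to\Gamma$ satisfies $f(o)=I$ and $|\nabla f(e)|\leq2b_e$ for all $e$, there is $g\colon V\to\Gamma$ such that $|\nabla g(e)|\leq\xi b_e$ for all $e$ and the restriction of $fg$ to $Z$ is a pattern.
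\end{lemma}
\begin{proof}
Let $D(u,v)$ be the minimum, over all paths from $u$ to $v$, of the largest $b_e$ on the path. This is an ultrametric, and $|f(u)-f(v)|\leq2nD(u,v)$. Order the vertices so that $o$ comes first and $Z$ is a prefix. For $v\neq o$, let the \emph{parent} $v^-$ be a $D$-nearest earlier vertex, and put $D_v\coloneqq D(v,v^-)$. This defines a tree on $V$ in which the parent of a portal is a portal.

For each $r$, the relation $D\leq r$ is an equivalence. In any of its classes, every vertex except the earliest has its parent in the same class, so the class induces a subtree. It follows that the tree path between any two vertices $u,u'$ uses only tree edges $vv^-$ with $D_v\leq D(u,u')$.

For $z\in Z\setminus\{o\}$, consider the matrices $I+Y$ where the entries of $Y$ are integer multiples of $\xi D_z/(nd)$ of absolute value at most $3nD_z$. Let $\mathcal N_z$ be the set of their images under $\Pi$. It has size $(n/\xi)^{\Oh(1)}$. Every $R\in\Gamma$ with $|R-I|\leq2nD_z$ is within distance $\xi D_z/(2n)$ of one of these matrices, and hence within distance $\xi D_z/n$ of $\mathcal N_z$. The patterns are the functions $\psi$ with $\psi(o)=I$ and $\psi(z)\psi(z^-)^{-1}\in\mathcal N_z$ for all $z\in Z\setminus\{o\}$.

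Given $f$, let $R_v\coloneqq f(v)f(v^-)^{-1}$ for $v\neq o$, so that $|R_v-I|\leq2nD_v$. If $v\in Z$, choose $\widehat R_v\in\mathcal N_v$ within distance $\xi D_v/n$ of $R_v$. Otherwise, put $\widehat R_v\coloneqq R_v$. Define $\widehat f(o)\coloneqq I$ and $\widehat f(v)\coloneqq\widehat R_v\widehat f(v^-)$, and let $g\coloneqq f^{-1}\widehat f$. The restriction of $fg=\widehat f$ to $Z$ is a pattern. Moreover,
\[|g(v)-g(v^-)|=\bigl|f(v)^{-1}(\widehat R_v-R_v)\widehat f(v^-)\bigr|\leq\xi D_v/n.\]
For an edge $e=uu'$, summing along the tree path gives $|\nabla g(e)|\leq\xi D(u,u')\leq\xi b_e$.
\end{proof}

\section{Approximation scheme}\label{sec:scheme}

We are ready to prove Theorem~\ref{thm:general}. The components of the input graph can be solved independently, so we assume that it is connected and choose its root arbitrarily. All instances in this section are $\kappa$-regular and rooted.

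\paragraph*{An initial solution.}
A crude approximation is enough to start from.

\begin{lemma}\label{lem:initial}
A solution of cost at most $4\kappa^2n^3\,\OPT$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Take a spanning tree of maximum weight, and choose $x$ so that all tree edges have residual zero. Let $x^\star$ be optimal and let $f\coloneqq x^{-1}x^\star$. By Lemma~\ref{lem:gauge}, every tree edge $e'$ has $|\nabla f(e')|\leq r_{e'}(x^\star)\leq(\OPT/w_{e'})^{1/p}$. The ends of any edge $e$ are joined by a tree path whose edges have weight at least $w_e$, so $|\nabla f(e)|\leq n(\OPT/w_e)^{1/p}$. By Lemma~\ref{lem:gauge} again, $r_e(x)\leq r_e(x^\star)+\kappa|\nabla f(e)|\leq2\kappa n(\OPT/w_e)^{1/p}$. Hence each of the at most $n$ edges costs at most $4\kappa^2n^2\,\OPT$.
\end{proof}

\paragraph*{Guessing the solution on a separator.}
A \emph{guess} is a pair $(S,\sigma)$, where $S$ is a balanced separator and $\sigma\colon S\to\Gamma$. We write $\OPT(S,\sigma)$ for the minimum cost of a solution that extends $\sigma$. The next lemma combines the tools of Sections~\ref{sec:interp} and~\ref{sec:round}.

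\begin{lemma}\label{lem:guess}
Suppose that we are given an instance on a $K_t$-minor-free graph, a solution $x$ of cost $B>0$, and $\zeta\in(0,1)$. In time $2^{\Oh(t^2\kappa^4\zeta^{-2}\log^8(\kappa n/\zeta))}$ one can list a set of guesses, one of which satisfies
\[\OPT(S,\sigma)\leq\OPT+\zeta B.\]
\end{lemma}
\begin{proof}
For a large constant $c$, let
\[\delta\coloneqq\frac{\zeta}{c\kappa^2k},\qquad\xi\coloneqq\frac{\delta}{\kappa n},\qquad b_e\coloneqq(B/w_e)^{1/p}.\]
Compute the distribution of Theorem~\ref{thm:interp}. Consider every interpolator $(Z,S,T)$ in its support, every pattern $\psi$ that Lemma~\ref{lem:patterns} lists for $Z$, and every retraction $P$ of Lemma~\ref{lem:retract}. For each such choice, output the guess $(S,\sigma)$ with
\[\sigma(v)\coloneqq x(v)\cdot P\Bigl(\sum_{z\in Z}T_{vz}\psi(z)\Bigr)\qquad\text{for }v\in S.\]
Since $|Z|=\Oh(t^2\kappa^4\zeta^{-2}\log^7n)$, the running time is as stated.

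We now identify a good guess. Let $x^\star$ be an optimal solution with $x^\star(o)=x(o)$, and let $f\coloneqq x^{-1}x^\star$. Both $r_e(x)$ and $r_e(x^\star)$ are at most $b_e$. By Lemma~\ref{lem:gauge}, we have $|\nabla f(e)|\leq2b_e$ for every edge, and $\En_E(f)\leq2B+2\,\OPT\leq4B$. Therefore the numbers
\[m_e\coloneqq w_e|\nabla f(e)|^p+w_er_e(x)^p+B/n\]
sum to at most $6B$. By Theorem~\ref{thm:interp}, we can fix an interpolator $(Z,S,T)$ in the support whose load vector satisfies
\begin{equation}\label{eq:choice}
 \sum_e\lambda_em_e\leq6\delta B.
\end{equation}
Write $F\coloneqq F(T)$. Let $g$ be the function that Lemma~\ref{lem:patterns} provides for $f$ and $Z$, and let $\widehat f\coloneqq fg$. We have $|\nabla\widehat f(e)|\leq|\nabla f(e)|+|\nabla g(e)|$ and $w_e|\nabla g(e)|^p\leq\xi^pB\leq B/n$, so $w_e|\nabla\widehat f(e)|^p\leq2m_e$. Then~\ref{l:energy} and~\eqref{eq:choice} give $\En_F(T\widehat f)\leq12\delta B$. By Lemma~\ref{lem:retract}, there is a retraction $P$ in the family such that $f'\coloneqq P\circ(T\widehat f)$ satisfies
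\begin{equation}\label{eq:collar-energy}
 \En_F(f')=\Oh(\delta B\log n).
\end{equation}
The restriction of $\widehat f$ to $Z$ is a pattern, so the solution $x'\coloneqq xf'$ extends one of the listed guesses. We bound its cost separately on $F$ and outside $F$.

For $e\in F$, Lemma~\ref{lem:gauge} gives $r_e(x')\leq r_e(x)+\kappa|\nabla f'(e)|$. By~\ref{l:one}, \eqref{eq:choice} and~\eqref{eq:collar-energy},
\[\sum_{e\in F}w_er_e(x')^p\leq2\sum_{e\in F}m_e+2\kappa^2\En_F(f')=\Oh(\kappa^2\delta B\log n).\]

If $e\notin F$, then neither end of $e$ is moved. As $P$ fixes $\Gamma$, at both ends we have $x'=x\widehat f=x^\star g$. Lemma~\ref{lem:gauge} gives $r_e(x')\leq r_e(x^\star)+\kappa\xi b_e=r_e(x^\star)+(\delta/n)b_e$. Using $r_e(x^\star)\leq b_e$ and the convexity of the $p$-th power, we obtain
\[w_er_e(x')^p-w_er_e(x^\star)^p\leq\bigl((1+\delta/n)^p-1\bigr)w_eb_e^p\leq3\delta B/n.\]
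Altogether $\cost(x')\leq\OPT+\Oh(\kappa^2\delta B\log n)$, which is at most $\OPT+\zeta B$ if $c$ is large enough.
\end{proof}

\paragraph*{Subinstances.}
Fix a guess $(S,\sigma)$ and a component $C$ of $G-S$. The \emph{subinstance} of $C$ consists of $G[C]$, a new root $o_C$, and all edges between $C$ and $S$, with the end in $S$ moved to $o_C$. All weights are kept. An edge $e$ directed from $z\in S$ to $C$ receives the loss $R\mapsto\ell_e(\sigma(z)R)$ and the measurement $\sigma(z)^{-1}M_e$. An edge $e$ directed from $C$ to $z\in S$ receives the loss $R\mapsto\ell_e(R\,\sigma(z)^{-1})$ and the measurement $M_e\sigma(z)$.

The subinstance is connected and $\kappa$-regular. We may normalize any of its solutions to have value $I$ at $o_C$. Then every edge has the same residual as it has in the original instance when $S$ is assigned according to $\sigma$. Hence $\OPT(S,\sigma)$ is the cost of $\sigma$ on $G[S]$ plus the sum of the optima of the subinstances.

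\paragraph*{Procedure $\solve$.}
Let $\zeta\coloneqq\eps/(10k)$ and $m\coloneqq\lceil\log(4\kappa^2n^3)\rceil$. On a given instance, the procedure first computes a solution $x$ by Lemma~\ref{lem:initial}. It then performs $m+1$ rounds of the following steps, and returns $x$.
\begin{itemize}[nosep]
 \item If $\cost(x)=0$, return $x$ at once.
 \item List the guesses of Lemma~\ref{lem:guess} for $x$ and $\zeta$, with $t+1$ in place of $t$.
 \item For every guess $(S,\sigma)$, call $\solve$ on each of its subinstances. Normalize the returned solutions and combine them with $\sigma$ into a solution of the whole instance.
 \item Replace $x$ by the cheapest of the combined solutions.
\end{itemize}
A balanced separator contains the root. So in every recursive call, deleting the root leaves a subgraph of the input graph. Thus all graphs that occur are $K_{t+1}$-minor-free, and the applications of Lemma~\ref{lem:guess} are valid.

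\paragraph*{Properties.}
We first bound the approximation ratio.

\begin{claim}\label{cl:ratio}
Let $0\leq i\leq k$. On an instance with fewer than $2^i$ non-root vertices, $\solve$ returns a solution of cost at most $(1+5\zeta)^i\,\OPT$.
\end{claim}
\begin{proof}
We use induction on $i$. For $i=0$ there are no edges and the cost is zero. Let $i\geq1$ and $\beta\coloneqq(1+5\zeta)^{i-1}$, and note that $\beta\leq\exp(\eps/2)\leq2$. Every subinstance has fewer than $2^{i-1}$ non-root vertices. By induction, the solution combined for a guess $(S,\sigma)$ has cost at most $\beta\cdot\OPT(S,\sigma)$. By Lemma~\ref{lem:guess}, a round that starts with cost $B>0$ therefore ends with cost at most
\[\beta(\OPT+\zeta B)\leq2\,\OPT+B/2.\]
The initial cost is at most $2^m\,\OPT$, so after $m$ rounds the cost is at most $5\,\OPT$. The last round then yields cost at most $\beta(1+5\zeta)\OPT$.
\end{proof}

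The input graph has fewer than $2^k$ non-root vertices, and $(1+5\zeta)^k\leq\exp(\eps/2)\leq1+\eps$. So the output is a $(1+\eps)$-approximation.

It remains to bound the running time. By Lemma~\ref{lem:guess} and the choice of $\zeta$, both the work done within one call and the number of its subcalls are at most $2^{\Oh(t^2\kappa^4\eps^{-2}\log^{10}(\kappa n/\eps))}$. The number of non-root vertices is at least halved in each subcall, so the recursion has depth at most $k$. The total time is thus $2^{\Oh(t^2\kappa^4\eps^{-2}\log^{11}(\kappa n/\eps))}$. This proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}.

\section{Algorithmic applications}\label{sec:apps}

Each corollary follows by writing the problem as a $\kappa$-regular instance with a constant $\kappa$ and applying Theorem~\ref{thm:general}. Prescribed values are handled in the same way in all cases. If the values on a set $S$ are prescribed, we form the subinstances of Section~\ref{sec:scheme}, whose definition does not require $S$ to be balanced. This increases $t$ by at most one.

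\paragraph{Rotation averaging.}
The Frobenius loss is $1$-regular. The geodesic distance on a compact connected submanifold of $\Mat$ is at least the Frobenius distance, and at most a constant multiple of it. By the triangle inequality, the geodesic distance to $M_e$ is therefore an $\Oh(1)$-regular loss. This proves Corollary~\ref{cor:rot}.

\paragraph{Gauge glasses and cross fields.}
Let $R_\theta\in\SO(2)$ be the rotation by $\theta$. We have $|R_\theta-R_{\theta'}|^2=4(1-\cos(\theta-\theta'))$. So the energy of the gauge glass has the form~\eqref{eq:ls}, once we represent the field by edges to one additional vertex with the prescribed value $I$. This proves Corollary~\ref{cor:xy}.

In~\eqref{eq:mip}, minimize over each $j_e$ separately. The term of $e=uv$ becomes $w_e/q^2$ times the squared distance between $q\theta_u-q\theta_v$ and $qA_e$ on the circle $\R/2\pi\mathbb{Z}$. Up to scaling, this is the squared geodesic loss for the assignment $x(v)=R_{q\theta_v}$. A graph of genus $g$ excludes $K_t$ as a minor for some $t=\Oh(\sqrt{g+1})$, so Corollary~\ref{cor:cross} follows.

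\paragraph{Limitations.}
A folklore reduction shows that minimizing~\eqref{eq:ls} exactly is NP-hard for $\SO(2)$ on planar graphs with unit weights. Take a connected planar graph $H$. For every edge $e=uv$, add a new vertex adjacent to $u$ and $v$, and let all measurements be $-I$. Viewing rotations as unit complex numbers, the triangle of $e$ costs $6+2|z_u+z_v+z_e|^2$. The sum $z_u+z_v+z_e$ can be made zero exactly when $z_u/z_v$ is a primitive cube root of unity. Hence $\OPT=6|E(H)|$ if and only if $H$ is $3$-colorable, which is NP-complete to decide~\cite{GJS76}.

We do not know whether the running time of Theorem~\ref{thm:main} can be made polynomial for fixed $\eps$. Our proof also does not cover disconnected groups such as $\mathrm{O}(d)$, or noncompact ones such as the group of rigid motions.

\appendix

\section{Omitted proofs of the partitioning tools}\label{app:tools}

\subsection{Proof of Lemma~\ref{lem:cluster}}

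Let $(Y_u)_{u\in V(H)}$ be independent random variables with values in $\{0,\ldots,k\}$ and $\Prob(Y_u\geq j)=2^{-j}$ for $0\leq j\leq k$. The \emph{score} of $u$ at $v$ is $\gamma Y_u-\dist_H(u,v)$. Each vertex $v$ \emph{chooses} the vertex with the highest score at $v$, with ties broken by one fixed order. The clusters are the nonempty sets of vertices that make the same choice.

Suppose that $v$ chooses $u$. Along a shortest path from $v$ to $u$, the score of $u$ grows at least as fast as any other score. So all vertices of this path choose $u$, and the cluster is connected. The score of $v$ at $v$ is nonnegative, whence $\dist_H(u,v)\leq\gamma k$. Thus, for the cluster $C$ of $u$, the set $N(C)$ lies in the ball of radius $\gamma(k+1)=1/4$ around $u$.

Say that $u$ \emph{competes} for $v$ if no score at $v$ exceeds that of $u$ by more than $2\gamma$. Scores are $1$-Lipschitz. So if $C$ is the cluster of $u$ and $v\in N(C)$, then $u$ competes for $v$. Hence $\sum_C\mu(N(C))$ is at most
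\[\Psi\coloneqq\sum_v\mu(v)\cdot|\{u\colon u\text{ competes for }v\}|.\]

Fix $u$ and $v$, and condition on all variables except $Y_u$. If $u$ can compete for $v$ at all, let $j$ be the least value of $Y_u$ for which it does. Then it competes with probability $2^{-j}$. If $j+3\leq k$, then $v$ chooses $u$ whenever $Y_u\geq j+3$, which has probability $2^{-j}/8$. Otherwise $2^{-j}\leq4/n$. In all cases,
\[\Prob(u\text{ competes for }v)\leq8\,\Prob(v\text{ chooses }u)+4/n.\]
Summing over $u$ and then over $v$ gives $\Exp\,\Psi\leq12$.

Given the values of some of the variables, the probability that $u$ competes for $v$ is a sum, over the values of $Y_u$, of products of explicit probabilities. It can therefore be computed in polynomial time, and the method of conditional expectations finds values with $\Psi\leq12$.

\subsection{Proof of Lemma~\ref{lem:prs}}

Write $b(\cdot)$ for the price, and call a set \emph{heavy} if it has more than half of the total mass. We maintain a set $X_0$ of deleted vertices and a family $\Aa$ of disjoint, connected, pairwise adjacent sets. Both are initially empty. Since $Q$ is $K_t$-minor-free, we always have $|\Aa|<t$. While $Q-X_0-\bigcup\Aa$ has a heavy component $D$, we do the following.

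First, remove from $\Aa$ all sets with no neighbor in $D$. After this, $D$ is still a component. Next, run a breadth-first search in $Q[D]$ from any vertex, and let $L_0,\ldots,L_m$ be its layers. There are two cases.
\begin{itemize}
 \item If some $0<i<m$ satisfies $b(L_i)\leq\eta\cdot\min(b(L_{<i}),b(L_{>i}))$, add $L_i$ to $X_0$.
 \item Otherwise, every $0<i<m$ satisfies $b(L_{\leq i})>(1+\eta)b(L_{<i})$ or $b(L_{\geq i})>(1+\eta)b(L_{>i})$. All these prices lie in $[1/n,13]$, so $m=\Oh(\eta^{-1}\log n)$. Take the start of the search together with, for each member of $\Aa$, a shortest path in $Q[D]$ from the start to a neighbor of that member. Add this connected set to $\Aa$. It has $\Oh(t\eta^{-1}\log n)$ vertices.
\end{itemize}
Any two heavy sets intersect. So the next heavy component, if there is one, is a proper subset of $D$, and the process ends after at most $n$ steps. We output $X\coloneqq X_0\cup\bigcup\Aa$.

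When a layer $L_i$ is added to $X_0$, at least one of $L_{<i}$ and $L_{>i}$ is disjoint from all later heavy components. We charge the price of $L_i$ to that set. No vertex is charged twice, so $b(X_0)\leq13\eta$. The final family $\Aa$ covers $\Oh(t^2\eta^{-1}\log n)$ vertices, each of price at most $\beta$. This gives the stated bound on the price of $X$.

\end{document}
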